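\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Theoremx}{Theorem}
\newtheorem*{Corollaryx}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathscr T}
\newcommand{\MM}{\mathscr M}
\newcommand{\MCV}{\mathscr M_{\rm CV}}
\newcommand{\Roots}{\mathcal R}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ext}{Ext}
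\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Moduli of Enriques surfaces]{Rationality and Smoothness of Arithmetic Moduli of Enriques Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 14J10, 14E08}

\begin{abstract}
We show that the moduli stack of Cossec--Verra polarized Enriques surfaces is birational to $\Spec\ZZ[a,b,z_1,\dots,z_9]/(ab-2)$, by a map that stays birational on every component of every fiber. Hence its components are rational over every field, which answers a question of Liedtke. We also determine all numerical polarizations whose moduli stack is smooth over the stack of group schemes of length two. They are those whose stabilizer in the isometry group of the Enriques lattice has order divisible by $5$.
\end{abstract}

\maketitle

\section*{Introduction}

By work of Bombieri and Mumford \cite{BM}, the group scheme $\Pic^\tau$ of an Enriques surface has length $2$. In characteristic $2$ it can be $\ZZ/2\ZZ$, $\mu_2$ or $\alpha_2$, and the surface is accordingly called \emph{classical}, \emph{ordinary} (or singular), or \emph{supersingular}. Thus every moduli stack of Enriques surfaces maps to the stack of group schemes of length $2$, which by \cite{OT} is
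$$
\TT\,=\,\big[\big(\Spec\ZZ[a,b]/(ab-2)\big)/\GG_m\big].
$$

Liedtke \cite{Li} studied the stack $\MCV$ of Enriques surfaces with at worst Du~Val singularities and an ample Cossec--Verra polarization, a particular type of polarization of degree $4$. He proved a local and a global result. Locally, $\MCV\to\TT$ is smooth, so these surfaces lift over $W(k)$ or $W(k)[\sqrt2]$. Globally, $\MCV\otimes k$ is irreducible if ${\rm char}(k)\ne2$, it has two components meeting along the supersingular locus if ${\rm char}(k)=2$, and all of these are unirational.

In this article, we improve unirationality to rationality, and we find the exact range of numerical polarizations for which the local result holds.
\medskip

Over the complex numbers, rationality in degree $4$ is due to Casnati \cite{Ca}. In \cite[Remark 4.13]{Li} it is asked whether the components of $\MCV\otimes k$ are rational for every field $k$. We show that one system of coordinates works in all characteristics at once (Theorem \ref{thm:rational}).

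\begin{Theoremx}
There is an open substack of $\MCV$ that meets every fiber of $\MCV\to\TT$ and is isomorphic over $\TT$ to an open subscheme of
$$
\Spec\ZZ[a,b,z_1,\dots,z_9]/(ab-2).
$$
\end{Theoremx}

\begin{Corollaryx}
For every field $k$, the components of $\MCV\otimes k$ are rational over $k$. In characteristic $2$, so is the supersingular locus.
\end{Corollaryx}

We turn to the local structure. Ekedahl and Shepherd-Barron \cite{ESB} found \emph{exceptional} Enriques surfaces in characteristic $2$. Each of them has a distinguished half-fiber $F$ of type $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$. Their deformation rings were studied by Ekedahl, Hyland and Shepherd-Barron \cite{EHS}, and Schr\"oer \cite{Sch} proved that they do not lift to $W_2(k)$. Liedtke's theorem shows that these obstructions disappear once the curves orthogonal to a Cossec--Verra polarization are contracted; for the relation between the deformations of a surface and those of a contraction, see \cite{Ar74,BW,SB}. We determine exactly which contractions have this effect (Theorem \ref{thm:local}).

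\begin{Theoremx}
Let $X'$ be an Enriques surface with at worst Du~Val singularities and $X\to X'$ its minimal resolution. The deformation space of $X'$ is smooth over $\TT$ if and only if
\begin{enumerate}
\item $X$ is not exceptional, or
\item $X$ is exceptional of type $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$, and $X\to X'$ contracts a chain of $1$, $2$, $4$ curves, respectively, that meets $F$.
\end{enumerate}
\end{Theoremx}

Let $\EE$ be the Enriques lattice and let $h\in\EE$ with $h^2>0$. We write $\MM_h$ for the stack over $\ZZ$ of Enriques surfaces with at worst Du~Val singularities and an ample numerical class of type $h$. The corresponding complex moduli spaces are studied in \cite{GH}. The local criterion leads to the following classification (Theorem \ref{thm:smooth} and Proposition \ref{prop:56}).

\begin{Theoremx}
The following are equivalent:
\begin{enumerate}
\item $\MM_h\to\TT$ is smooth,
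\item $h^\perp$ contains a root lattice of type $A_4$,
\item the order of the stabilizer of $h$ in $O(\EE)$ is divisible by $5$.
\end{enumerate}
These conditions hold whenever $h^2<56$, and they fail for some $h$ with $h^2=56$.
\end{Theoremx}

For example, $h^\perp$ is $D_9$ for a Cossec--Verra polarization and $A_9$ for a Fano polarization.

\begin{Corollaryx}
If $h^\perp$ contains $A_4$, then $\MM_h$ is regular, and its fiber over $2$ is the union of two smooth closed substacks that meet transversally along the supersingular locus. A surface in $\MM_h$ over an algebraically closed field $k$ of positive characteristic lifts over $W(k)[\sqrt2]$ if it is supersingular, and over $W(k)$ otherwise.
\end{Corollaryx}

Here is the plan of the article.

In Section \ref{sec:gen}, we fix notation and state the results that we take from \cite{Li} and \cite{ESB}.

In Section \ref{sec:rational}, we prove rationality. Starting from Liedtke's nets of invariant quadrics, we pass to pairs of ternary cubics, and then to a space on which only monomial matrices act. The point is to find slices that survive reduction modulo every prime.

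In Section \ref{sec:local}, we show that the obstructions are governed by a single $1$-form, and we decide when this form is a K\"ahler differential on a contraction.

Finally, in Section \ref{sec:smooth}, we describe a large system of effective roots on an exceptional surface. The classification then follows from the pigeonhole principle.

\section{Generalities}\label{sec:gen}

We refer to \cite{CD} for the basic theory. A \emph{Du~Val Enriques surface} is a proper surface with at worst Du~Val singularities whose minimal resolution is an Enriques surface. A \emph{nodal curve} is a $(-2)$-curve, a \emph{chain} of $l$ curves is a configuration of nodal curves of type $A_l$, and a \emph{root} is a vector of square $-2$.

\subsection{Moduli stacks}
We set $O:=\ZZ[a,b]/(ab-2)$ and $S_0:=\Spec O$. The group $\GG_m$ acts by $(a,b)\mapsto(ta,t^{-1}b)$, and $\TT=[S_0/\GG_m]$. Over $S_0$ we have the group scheme $G=\Spec O[s]/(s^2-as)$ with group law $s+s'-bss'$. We normalize the map from a moduli stack to $\TT$ so that $G$ is the Cartier dual of $\Pic^\tau$. Away from the point $a=b=0$, the stack $\TT$ is \'etale over $\ZZ$.

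In a family of Du~Val Enriques surfaces, $\Pic^\tau$ is finite and flat of length $2$, the quotient $\Num=\Pic/\Pic^\tau$ is \'etale over the base, and formal deformations are effective; see \cite[Proposition 4.4]{Li} and its proof. An object of $\MCV$ is such a family with a section of $\Pic$ that is an ample Cossec--Verra polarization on every geometric fiber.

\begin{Theorem}[{\cite[Theorems 4.12 and 4.14]{Li}}]\label{thm:liedtke}
The morphism $\MCV\to\TT$ is smooth of relative dimension $10$, and its geometric fibers are irreducible.
\end{Theorem}

An object of $\MM_h$ is a family with a fiberwise ample section of $\Num$ \emph{of type $h$}. This means that its class on the minimal resolution of each geometric fiber is carried to $h$ by some isometry with $\EE$. By simultaneous resolution \cite{Ar74}, the type is locally constant in families. The usual Hilbert scheme argument shows that $\MM_h$ is an Artin stack locally of finite type over $\ZZ$.

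Since $\Num$ is \'etale, a point of $\MM_h$ has the same infinitesimal deformations as its underlying surface $X'$. We call $X'$ \emph{$\TT$-smooth} if $\MM_h\to\TT$ is smooth at this point; this does not depend on the polarization. If $X'$ is not supersingular, it means that $X'$ is unobstructed. If $X'$ is supersingular, it means that the miniversal deformation ring is $W(k)[[a,b,t_1,\dots,t_N]]/(ab-2)$, where $a,b$ are the parameters of $\Pic^\tau$. In particular, the second corollary of the introduction follows from the theorem preceding it.

\subsection{Exceptional surfaces}
Let $X$ be a classical or supersingular Enriques surface over an algebraically closed field $k$ of characteristic $2$. Its canonical double cover $\pi:Y\to X$ is locally given by $z^2=g$. The space $H^0(\Omega_X)$ is spanned by the form $\eta$ that is locally $d\log g$ in the classical case and $dg$ in the supersingular case. The cover descends to every Du~Val contraction of $X$, so $\eta$ is a K\"ahler differential on every such contraction. The divisorial part of the zero scheme of $\eta$ is $2A$, where $A$ is the \emph{conductrix}.

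The surface $X$ is \emph{exceptional} if $H^1(\OO_{2A})\neq0$. No other Enriques surfaces are called exceptional. The following is contained in \cite[\S1, Proposition 2.8, Lemma 3.2 and \S3]{ESB}; see also \cite{Sa}. A divisor on a tree with three arms is written by listing its multiplicity at the branch vertex and then along each arm.

\begin{Theorem}[Ekedahl--Shepherd-Barron]\label{thm:esb}
A classical $X$ is exceptional if and only if it has a non-zero vector field, and then $h^0(\Theta_X)=1$. A supersingular $X$ is exceptional if and only if the product $H^1(\OO_X)\otimes H^0(\Omega_X)\to H^1(\Omega_X)$ is zero. If $X$ is exceptional, then:
\begin{enumerate}
\item $\Supp A$ is a tree of nodal curves, and there is a half-fiber $F\le 2A$ of type $\widetilde E_n$, as in one of the following rows. All three rows occur.
$$
\begin{array}{c|l|l|c}
n&A&F&m\\ \hline
6&(2;1,1;1,1;1,1)&(3;2,1;2,1;2,1)&1\\
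7&(3;1;2,2,1;2,2,1,1)&(4;2;3,2,1;3,2,1,0)&2\\
8&(5;2;3,2;4,4,3,3,2,1)&(6;3;4,2;5,4,3,2,1,0)&4
\end{array}
$$
\item There is a nodal curve $R$ with $R\cdot F=1$.
\item Every nodal curve $C$ satisfies $A\cdot C\le1$. If two nodal curves $C,C'$ meet transversally, then $A\cdot(C+C')\le0$.
\end{enumerate}
\end{Theorem}

We write $C_0$ for the curve at the branch vertex. The number $m$ in the table is its multiplicity in $2A-F$. A chain is \emph{central} if $C_0$ is one of its interior curves.

\begin{Lemma}\label{lem:curves}
Let $X$ be exceptional. Every chain of at most $m$ curves that meets $F$ lies in a central chain of at least $m$ curves. If $n=8$, every nodal curve lies in $\Supp A$.
\end{Lemma}

\begin{proof}
Let $C\not\subset\Supp A$ be a nodal curve that meets $\Supp A$. By (3), it meets $\Supp A$ transversally in a single point, on a component $C'$ of multiplicity one with $A\cdot C'<0$. For $n=6$, such components are the three ends of the tree. For $n=7$, the only one is the end of the longest arm, which does not belong to $F$. For $n=8$ there is none, and $\Supp A$ spans $\Num(X)$. Both assertions follow, since the chains joining two ends of the tree have at least $m$ curves.
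\end{proof}

\section{Rationality over the integers}\label{sec:rational}

In this section, all stacks over $\TT$ have irreducible geometric fibers. We call an open substack \emph{large} if it meets every fiber. A finite intersection of large substacks is large. We write $\mathscr X\sim\mathscr Y$ if $\mathscr X$ and $\mathscr Y$ have large open substacks that are isomorphic over $\TT$.

\begin{Theorem}\label{thm:rational}
We have $\MCV\sim S_0\times\Aff^9$.
\end{Theorem}

Over a field $k$ of characteristic $\ne2$, the right side becomes $\GG_m\times\Aff^9$. In characteristic $2$, it becomes the union of two copies of $\Aff^{10}$ that meet in $\Aff^9$. This gives the first corollary of the introduction.

We use the classical slice method: if $Y\to H/H'$ is an $H$-equivariant morphism with fiber $Y'$ over the base point, then $[Y/H]\cong[Y'/H']$. All our constructions take place over $S_0$ and are equivariant for the action of $\GG_m$ on $S_0$. We write $[Y/H]_\TT$ for the quotient of $[Y/H]$ by this action.

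\subsection{Nets of invariant quadrics}
Let $G$ act on coordinates $x_i,y_i$ ($1\le i\le3$) of $\PP^5$ by $x_i\mapsto x_i$ and $y_i\mapsto sx_i+(1-bs)y_i$. Put $u_i:=x_i-by_i$. By \cite[\S3]{BM} (see also \cite[Lemma 3.6]{Li}), the invariant quadrics form, over any base, a free module $\mathcal S$ of rank $12$. With our signs, a basis is given by the $x_ix_j$ together with
$$
N_i:=y_i^2-ax_iy_i=\frac{u_i^2-x_i^2}{b^2},\qquad
P_{ij}:=by_iy_j-x_iy_j-x_jy_i=\frac{u_iu_j-x_ix_j}{b}\quad(i\ne j).
$$
The action of $\GG_m$ on $S_0$ lifts by $y_i\mapsto ty_i$.

Let $\Lambda\subset O\times O$ be the ring of pairs $(\lambda_+,\lambda_-)$ that are congruent modulo $b$. It is free with basis $1$ and $e:=(b,0)$. Letting $e$ act by $x_i\mapsto bx_i$, $y_i\mapsto x_i$ identifies $\Lambda$ with the endomorphism ring of the regular representation $\langle x_i,y_i\rangle$. Hence the $G$-equivariant linear substitutions form the smooth $S_0$-group scheme $\GL_3(\Lambda)$, which acts by $x\mapsto g_+x$, $u\mapsto g_-u$. It contains $G$ as the scalars $1+s(e-b)$.

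On triples $q=(q_1,q_2,q_3)\in\mathcal S^3$, an element $c\in\GL_3$ acts by $q_k\mapsto\sum_l c_{kl}q_l$. The subgroups $G$ and $\GG_m=\{(\lambda^{-2},\lambda)\}$ of $\GL_3\times\GL_3(\Lambda)$ act trivially, and we set
$$
H\,:=\,\big(\GL_3\times\GL_3(\Lambda)\big)/(\GG_m\times G).
$$

\begin{Lemma}\label{lem:presentation}
We have $\MCV\sim[\mathcal S^3/H]_\TT$.
\end{Lemma}

\begin{proof}
Let $U\subset\mathcal S^3$ be the set of triples that cut out a surface $Y$ on which $G$ acts freely, such that $Y/G$ is a Du~Val Enriques surface and $\OO(1)$ descends to a Cossec--Verra polarization. It is open by \cite[Corollary 4.2]{Li} and the local constancy of the type. It meets every fiber over $S_0$ by \cite[Proposition 3.7]{Li}. Since $h^0(\OO_Y)=1$, the torsor $Y\to Y/G$ is non-trivial on all fibers, so it identifies $\Pic^\tau(Y/G)$ with the Cartier dual of $G$. We obtain a morphism $[U/H]\to\MCV\times_\TT S_0$.

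Consider an isomorphism between two such polarized quotients that respects these identifications. Flat locally on the base, it lifts to the $G$-torsors and to the invertible sheaves, and the lifts form a torsor under $\GG_m\times G$. As $Y$ is a complete intersection of quadrics, a lift is the same as an element of $\GL_3\times\GL_3(\Lambda)$ carrying one triple to the other. Hence our morphism is fully faithful. Its source is smooth over $S_0$ of relative dimension $36-26=10$, and so is its target by Theorem \ref{thm:liedtke}. It is therefore an \'etale monomorphism, that is, an open immersion.
\end{proof}

\subsection{From quadrics to cubics}
A classical result says that a general net of conics is the net of polars of a cubic. We need a version over $\Lambda$. After inverting $b$, an invariant quadric can be written as $Q_+(x)+Q_-(u)$. We attach to it the symmetric matrix
$$
\beta\,:=\,(-b\Hess Q_+,\ b\Hess Q_-).
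$$
Writing $I_{ij}$ for the matrix units, we find
$$
\beta(x_ix_j)=-e(I_{ij}+I_{ji}),\qquad \beta(N_i)=aI_{ii},\qquad \beta(P_{ij})=I_{ij}+I_{ji}.
$$
So $\beta$ is defined over $O$ and has entries in $\Lambda$. A substitution $g\in\GL_3(\Lambda)$ changes $\beta$ to $g^t\beta g$. Like the other polynomial identities below, this may be checked after inverting $b$, because $O$ is a domain.

Let $Z\subset\mathcal S^3$ be defined by the condition that $\beta(q_k)_{ij}$ is symmetric in $i,j,k$. Solving these linear equations gives $Z\cong\Aff^{20}_{S_0}$, with coordinates $n_0,n_i,n_{ij},r_0,r_i,r_{ij}$, where $1\le i\neq j\le 3$. Namely, put
\begin{align*}
\Phi&=\textstyle\sum_i n_ix_i^3/3+\sum_{i\ne j}n_{ij}x_i^2x_j+bn_0\,x_1x_2x_3,\\
\Psi&=\textstyle\sum_i r_ix_i^3/3+\sum_{i\ne j}r_{ij}x_i^2x_j+r_0\,x_1x_2x_3 .
\end{align*}
We only use the coefficients and derivatives of these cubics, so the denominator $3$ does no harm. The corresponding triple is
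\begin{align*}
q_k&=\partial_k\Psi(x)+\big(\partial_k\Phi(u)-\partial_k\Phi(x)\big)/b^2\\
&=\partial_k\Psi(x)+n_kN_k+\textstyle\sum_{l\ne k}(n_{lk}N_l+an_{kl}P_{kl})+n_0P_{ij},
\end{align*}
where $\{i,j,k\}=\{1,2,3\}$.

For $c\in O$, let $\mathcal G_c=\Spec O[\mu,(1+c\mu)^{-1}]$ with group law $\mu+\mu'+c\mu\mu'$. The group
$$
H'\,:=\,\PGL_3\times\GG_m\times\mathcal G_{b^2}
$$
acts on $Z$ as follows. The first factor acts on both cubics by substitution, divided by the determinant. The second acts by scalars. The third acts by
\begin{equation}\label{eq:mu}
n_*\mapsto(1+b^2\mu)n_*,\qquad \Psi\mapsto\Psi+\mu\Phi ,
\end{equation}
where $n_*$ stands for any of $n_0,n_i,n_{ij}$. The $\GG_m$ that acts on $S_0$ has weight $-2$ on $n_i$ and $n_{ij}$, has weight $-1$ on $n_0$, and fixes $\Psi$.

\begin{Lemma}\label{lem:cubics}
We have $[\mathcal S^3/H]_\TT\sim[Z/H']_\TT$.
\end{Lemma}

\begin{proof}
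Write $\beta_k=\beta(q_k)$. Let $K_q$ be the $\Lambda$-module of $3\times3$ matrices $g$ whose columns satisfy $\beta_kg_l=\beta_lg_k$ for all $k,l$. It is the kernel of the $9\times 9$ matrix
$$
\begin{pmatrix}0&\beta_3&-\beta_2\\-\beta_3&0&\beta_1\\ \beta_2&-\beta_1&0\end{pmatrix},
$$
which is alternating and so has determinant zero. Where its rank is $8$, the module $K_q$ is a direct summand of rank one, and its formation commutes with base change. Let $V\subset\mathcal S^3$ be the open set where, in addition, $K_q$ is locally generated by an invertible matrix.

For $q=(P_{23},P_{13},P_{12})$, the equation $\beta_1g_2=\beta_2g_1$ says $g_{31}=g_{32}=0$ and $g_{11}=g_{22}$. By symmetry, $K_q$ consists of the scalar matrices, over any base. Hence $V$ meets every fiber over $S_0$.

An element $(c,\gamma)\in\GL_3\times\GL_3(\Lambda)$ changes $K_q$ to $\gamma^{-1}K_qc^t$. So $q\mapsto K_q$ is an equivariant morphism from $V$ to the homogeneous space $\GL_3(\Lambda)/\Lambda^\times$. Its fiber over the identity is $V\cap Z$, and the stabilizer of the identity consists of the pairs $(c,\lambda c^t)$ with $\lambda\in\Lambda^\times$. Such a pair substitutes $c^t$ into the cubics $\Psi-\Phi/b^2$ and $\Phi/b^2$, and multiplies them by $\lambda_+^2$ and $\lambda_-^2$, respectively.

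It remains to divide this stabilizer by $\GG_m\times G$. Writing $\lambda=\lambda_+(1+v(b-e))$ gives $\Lambda^\times\cong\GG_m\times\mathcal G_b$. The map $v\mapsto\mu=v^2+av$ is a finite flat homomorphism $\mathcal G_b\to\mathcal G_{b^2}$ with kernel $G$, and $(1+bv)^2=1+b^2\mu$. Thus
$$
(c,\lambda)\,\longmapsto\,([c],\ \lambda_+^2\det c,\ \mu)
$$
identifies the quotient with $H'$, acting as described above.
\end{proof}

\subsection{A covariant matrix}
Next we reduce $\PGL_3$ to the normalizer $D\rtimes\Sym_3$ of its diagonal torus $D$. As in the theory of generic matrices \cite{Fo}, we do so by diagonalizing a matrix. Let $\Phi_{ijk}$ and $\Psi_{ijk}$ be the third derivatives and $\epsilon$ the sign tensor. Summing over repeated indices, we define
$$
J^{\,lpq}:=\epsilon^{ii'l}\epsilon^{jj'p}\epsilon^{kk'q}\,\Phi_{ijk}\Psi_{i'j'k'},\qquad
M^l_i:=\tfrac18\,J^{\,lpq}\,\Phi_{pqi}.
$$

\begin{Lemma}\label{lem:covariant}
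The matrix $M$ is linear in $\Psi$, and has the following properties.
\begin{enumerate}
\item Its entries are polynomials over $\ZZ$ in $n_i,n_{ij},bn_0,r_i,r_{ij},r_0$.
\item $\PGL_3$ acts on it by conjugation. The other factors of $H'$, and the $\GG_m$ acting on $S_0$, multiply it by units.
\item For $\Phi=\sum x_i^3/3$, its off-diagonal entries are $M^i_j=\pm r_{ij}$, and its diagonal entries are $r_3-r_2$, $r_1-r_3$, $r_2-r_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The tensor $J$ is symmetric in its indices and alternating in $(\Phi,\Psi)$. All third derivatives other than $\Phi_{123}$ and $\Psi_{123}$ are divisible by $2$. In $J^{123}$ these two can only occur multiplied by each other, and the coefficient of this product vanishes because $J$ is alternating. Next,
\begin{equation}\label{eq:J}
J^{\,l11}=\epsilon^{ii'l}\big(\Phi_{i22}\Psi_{i'33}+\Phi_{i33}\Psi_{i'22}-2\Phi_{i23}\Psi_{i'23}\big),
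\end{equation}
where $i$ and $i'$ are not both equal to $1$. Thus $J$ is divisible by $4$. In $J^{\,lpq}\Phi_{pqi}$, the terms with $p\ne q$ occur twice, and those with $p=q$ contain the even factor $\Phi_{ppi}$. This proves (1). Assertion (2) follows from the tensorial definition and $J(\Phi,\Phi)=0$. In (3) we have $M^l_1=J^{\,l11}/4$, which by \eqref{eq:J} equals $r_3-r_2$, $r_{21}$, $-r_{31}$ for $l=1,2,3$. The other columns follow by cyclic permutation.
\end{proof}

Let $H'':=(D\rtimes\Sym_3)\times\GG_m\times\mathcal G_{b^2}$. This group acts on the space $\Aff^{14}_{S_0}$ obtained from $Z$ by forgetting the six coordinates $r_{ij}$.

\begin{Lemma}\label{lem:monomial}
We have $[Z/H']_\TT\sim[\Aff^{14}_{S_0}/H'']_\TT$.
\end{Lemma}

\begin{proof}
On the open set where $M$ has distinct eigenvalues, its eigenlines define an equivariant morphism to $\PGL_3/(D\rtimes\Sym_3)$. The fiber over the base point is given by the vanishing of the off-diagonal entries of $M$. These are six affine linear equations in the six $r_{ij}$. The locus where their determinant is invertible is $H''$-stable, and there the fiber projects isomorphically onto an open subset of $\Aff^{14}_{S_0}$.

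By Lemma \ref{lem:covariant}(3), the determinant is $\pm1$ at $\Phi=\sum x_i^3/3$. At this point the differences of the diagonal entries are $2r_3-r_1-r_2$ and its cyclic permutations, and these are non-zero linear forms in every characteristic. So the open substacks just used are large.
\end{proof}

\subsection{Explicit coordinates}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
By Lemmas \ref{lem:presentation}, \ref{lem:cubics} and \ref{lem:monomial}, it suffices to treat $[\Aff^{14}_{S_0}/H'']_\TT$. For $\{i,j,k\}=\{1,2,3\}$, put
$$
\pi_j=n_{ij}n_{kj},\qquad \sigma=\pi_1+\pi_2+\pi_3,\qquad
\tau_+=n_{12}n_{23}n_{31},\qquad\tau_-=n_{21}n_{32}n_{13}.
$$
We invert $\sigma$ and all $n_i,n_{ij}$, and set
$$
w_i=\frac{\pi_i}{\sigma},\qquad t_\pm=\frac{\tau_\pm}{\sigma},\qquad
d_i=\frac{n_i}{n_{ij}n_{ik}},\qquad s_i=\frac{w_ir_i}{n_i}.
$$

Since $\sum w_i=1$, the action \eqref{eq:mu} sends $s:=\sum s_i$ to $(s+\mu)/(1+b^2\mu)$. On the large invariant open set where $1-b^2s$ is invertible, there is a unique element of $\mathcal G_{b^2}$ that makes $s=0$, namely $\mu=-s$. So we may impose $s=0$ and drop this factor.

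The scalars $\lambda$ and the $\GG_m$ acting on $S_0$ multiply $(n_0,r_0)$ by $(\lambda t^{-1},\lambda)$. After inverting $n_0r_0$, we may impose $n_0=r_0=1$ and drop both of these groups. What is left is $D\rtimes\Sym_3$, where $\Sym_3$ permutes the indices. It fixes $a$ and $b$, and these give the map to $\TT$.

The torus $D$ acts on the six $n_{ij}$ through its six roots, hence freely. The invariant Laurent monomials in the $n_{ij}$ are generated by the $\pi_j$ and $\tau_\pm$, subject to $\tau_+\tau_-=\pi_1\pi_2\pi_3$. This relation is equivalent to $\sigma=t_+t_-/(w_1w_2w_3)$. The $d_i$ and $s_i$ are also $D$-invariant. So the quotient by $D$ is a large open subset of
$$
S_0\times\Big\{(w_i,t_\pm,d_i,s_i)\ :\ \sum w_i=1,\ \sum s_i=0\Big\}.
$$
The group $\Sym_3$ permutes the $w_i$, $d_i$ and $s_i$, and its odd elements exchange $t_+$ and $t_-$.

Let $v_+=w_1^2w_2+w_2^2w_3+w_3^2w_1$ and let $v_-$ be its conjugate. We invert $v_+-v_-=\pm\prod_{i<j}(w_i-w_j)$, which gives a large open subset. Then the seven $\Sym_3$-invariants
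$$
\sum_i w_i^jd_i\ \ (j=0,1,2),\qquad \sum_i w_i^js_i\ \ (j=1,2),\qquad t_++t_-,\qquad v_+t_++v_-t_-
$$
are coordinates on the fibers of the projection to the $w_i$. On the triples $(w_i)$, the group $\Sym_3$ now acts freely, and the quotient is open in $\Aff^2$ via $w_1w_2+w_2w_3+w_3w_1$ and $w_1w_2w_3$. These nine functions are the required $z_1,\dots,z_9$.
\end{proof}

\section{Deformations of Du~Val Enriques surfaces}\label{sec:local}

Let $\nu:X\to X'$ be the minimal resolution of a Du~Val Enriques surface over an algebraically closed field $k$. Since $X'$ is a normal local complete intersection, its deformations are controlled by the groups
$$
T^i\,:=\,\Ext^i(\Omega_{X'},\OO_{X'})\,\cong\, H^{2-i}(X',\Omega_{X'}\otimes\omega_{X'})^\vee .
$$
Here $\Omega_{X'}$ is the sheaf of K\"ahler differentials. It is torsion free, so it embeds into $\nu_*\Omega_X$.

\subsection{The obstructing form}
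Suppose that $X$ is exceptional. Let $\Gamma$ be a connected negative definite configuration of nodal curves on $X$. We define a $1$-form $\theta=\varphi\eta$ near $\Gamma$ as follows.

If $X$ is classical, let $F'$ be the other half-fiber of $|2F|$, and let $\varphi$ be a rational section of $\omega_X$ with divisor $F'-F$. We regard it as a function by trivializing $\omega_X$ near $\Gamma$.

If $X$ is supersingular, then $\OO_X(F)/\OO_X\cong\omega_F\cong\OO_F$ has a nowhere vanishing section $\overline\varphi$. Since $\Gamma$ contracts to a rational singularity, $\overline\varphi$ lifts near $\Gamma$ to a section $\varphi$ of $\OO_X(F)$, uniquely up to adding a regular function.

In both cases $\theta$ is regular. Its order along a component of $F$ is the multiplicity of that component in $2A-F$.

\begin{Definition}
We say that $\theta$ \emph{descends along} $\Gamma$ if it is the pull-back of a K\"ahler differential on the contraction of $\Gamma$.
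\end{Definition}

This does not depend on the choices, because $\eta$ descends. For the same reason, $\theta$ descends along $\Gamma$ if $\Gamma\cap F=\emptyset$. If $\theta$ descends along $\Gamma$, then it does so along every connected subconfiguration.

For smooth surfaces, the following analysis goes back to \cite[\S4]{EHS} and \cite{ESB}.

\begin{Proposition}\label{prop:criterion}
The surface $X'$ fails to be $\TT$-smooth if and only if $X$ is exceptional and $\theta$ descends along every connected component of the exceptional locus of $\nu$.
\end{Proposition}

\begin{proof}
First suppose that $X$ is not supersingular. The dual of $T^2$ is a subspace of $H^0(\Omega_X\otimes\omega_X)\cong H^0(\Theta_X)$. By \cite[\S1]{Li} and Theorem \ref{thm:esb}, this space is zero unless $X$ is exceptional, in which case it is spanned by $\theta$. So we have to show that $X'$ is unobstructed if and only if $T^2=0$. One direction is clear. Conversely, suppose that $\MM_h$ is smooth over $\ZZ$ at $X'$. Then the relative dimension $\dim T^1-\dim T^0$ is constant near $X'$. So is $\sum(-1)^i\dim T^i$, and hence so is $\dim T^2$. By flatness there are nearby points of characteristic zero, and there $T^2=0$.

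Now let $X$ be supersingular. Then $\dim T^2\le h^0(\Omega_X)=1$, so the miniversal ring is a quotient of a power series ring over $W(k)$ by a principal ideal. Lift $a,b$ to the maximal ideal $\mathfrak m$ of the power series ring. The element $ab-2$ lies in the ideal but not in $\mathfrak m^2$, so it is a generator. Hence $X'$ is $\TT$-smooth if and only if the tangent map $(a,b):T^1\to k^2$ is surjective.

We compute the kernel of this map. Let $\alpha=(f_{ij})$ generate $H^1(\OO_{X'})$, with $f_{ij}^2=g_i-g_j$ and $\eta=dg_i$. Let $\mathcal X/k[\varepsilon]$ be the deformation with class $\xi\in T^1$, that is, $\xi$ is the class of
$$
0\to\OO_{X'}\,d\varepsilon\to\Omega_{\mathcal X/k}|_{X'}\to\Omega_{X'}\to0 .
$$
The Lie algebra of $\Pic^\tau(\mathcal X)$ is $H^1(\OO_{\mathcal X})$. So $b=0$ if and only if $\alpha$ lifts to a class $\widetilde\alpha\in H^1(\OO_{\mathcal X})$, which means that $\xi(d\alpha)=0$ in $H^2(\OO_{X'})$. In that case, $a=0$ if and only if Frobenius kills $\widetilde\alpha$. Choose lifts $\widetilde g_i$. The image of $\widetilde\alpha$ under Frobenius is represented by $\widetilde f_{ij}^{\,2}-\widetilde g_i+\widetilde g_j\in\varepsilon\OO_{X'}$, and differentiating shows that this class is $\varepsilon\,\xi(\eta)$. Cup product with $\alpha$ is injective on $H^1(\OO_{X'})$, because it is the connecting map of $0\to\OO_X\to\pi_*\OO_Y\to\OO_X\to0$ and $H^1(\OO_Y)=0$. So $\xi(\eta)=0$ if and only if $\xi(\alpha\eta)=0$. By Serre duality, the tangent map is therefore surjective if and only if $d\alpha$ and $\alpha\eta$ are linearly independent in $H^1(\Omega_{X'})$.

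We claim that $d\alpha$ is never a multiple of $\alpha\eta$. Otherwise $df_{ij}+cf_{ij}\eta=\psi_i-\psi_j$ for some $c\in k$ and some $1$-forms $\psi_i$. The cover $Y$ is given by $z_i^2=g_i$ and $z_i-z_j=f_{ij}$, and $\pi^*\eta=0$. So the $dz_i-\pi^*\psi_i$ glue to a global $1$-form on $Y$. It is non-zero at the generic point, since it generates $\Omega_{Y/X}$. But a resolution of $Y$ is rational or birational to a K3 surface \cite[Chapter I, \S3]{CD}, so it has no non-zero global $1$-forms \cite{RS}. This proves the claim.

Thus $X'$ fails to be $\TT$-smooth if and only if $\alpha\eta=0$ in $H^1(\Omega_{X'})$. By Theorem \ref{thm:esb}, this forces $X$ to be exceptional. In that case, choose lifts $\varphi_i$ of $\overline\varphi$ over an affine cover of $X'$. Since $h^0(\OO_X(F))=1$, we may take $f_{ij}=\varphi_i-\varphi_j$. Then $f_{ij}\eta=\varphi_i\eta-\varphi_j\eta$. Any other way of writing $f_{ij}\eta$ as a coboundary on $X$ differs from this one by a global form, that is, by a multiple of $\eta$. So $\alpha\eta$ vanishes on $X'$ if and only if all $\varphi_i\eta$ are K\"ahler differentials on $X'$.
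\end{proof}

\subsection{Descent along chains}

\begin{Lemma}\label{lem:chains}
Let $X$ be exceptional, and let $\Gamma$ be a chain of $l\le m$ curves that meets $F$. Then $\theta$ descends along $\Gamma$ if and only if $l<m$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:curves}, $\Gamma$ lies in a central chain $B_1,\dots,B_N$ with $N\ge m$. After completion, the contraction of this chain is the toric singularity $xy=z^{N+1}$, where $x$ and $z$ vanish along $B_i$ to orders $i$ and $1$.

Decompose $1$-forms according to the characters of the torus. A regular form on the resolution is a series in the forms
$$
x^i\,d\log x,\qquad y^i\,d\log y\qquad(i>0),
$$
and in the products of $d\log x$ or $d\log z$ with monomials divisible by $z$. All of these are K\"ahler differentials, except $z^jd\log x$ for $1\le j\le N$. In these $N$ characters, the K\"ahler differentials are the multiples of $z^jd\log z$. Hence there are unique $c_j\in k$ such that
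$$
\theta\,\equiv\,\sum_{j=1}^Nc_jz^j\,d\log x
$$
modulo K\"ahler differentials. The contraction of a subchain of $l$ curves is $x'y'=z^{l+1}$ with $x'=x/z^i$ for some $i$, and $d\log x=d\log x'+i\,d\log z$. So $\theta$ descends along $\Gamma$ if and only if $c_1=\dots=c_l=0$. We will show that $c_j=0$ for $j<m$ and that $c_m\ne0$.

Let $C_0=B_i$. Then $t=x/z^i$ is a coordinate on $C_0$, and the two neighbors of $C_0$ in the chain meet it at $t=0$ and $t=\infty$. Expand
$$
\theta=\sum_{j,e}z^jt^e\,(a_{je}\,d\log t+b_{je}\,d\log z),
$$
so that $c_j=a_{j0}$. As $\theta$ vanishes to order $m$ along $C_0$, we have $a_{je}=0$ for $j<m$. Moreover, $c_m$ is the residue at $t=0$ of the pull-back $\vartheta=\sum_ea_{me}t^e\,d\log t$ of $\theta/z^m$ to $C_0$.

We check that $\vartheta\neq0$, that is, that the line bundle $\OO_X(2A)\subset\Omega_X$ defined by $\eta$ has non-zero image in $\Omega_{C_0}$. A neighbor $C$ of $C_0$ satisfies $2A\cdot C=2$. So the non-zero map $\OO_X(2A)|_C\to\Omega_X|_C$ is an isomorphism onto the conormal bundle of $C$. At the point $C\cap C_0$, a non-zero conormal vector of $C$ has non-zero restriction to $C_0$.

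Let the third neighbor of $C_0$ in $\Supp A$ meet it at $t=t_0\ne0,\infty$. Let $m_1,m_2,m_3$ be the multiplicities in $2A-F$ of the neighbors at $0,\infty,t_0$. Up to order, these are
$$
(0,0,0),\quad(0,1,1),\quad(1,2,3)\qquad\text{for}\quad m=1,\ 2,\ 4.
$$
The form $\vartheta$ has order at least $m_1-m$, $m_2-m$, $m_3$ at these three points, and it is regular elsewhere. The three numbers add up to $-2$. Therefore
$$
\vartheta=c\,t^{m_1-m}(t-t_0)^{m_3}dt\qquad\text{with }c\ne0,
$$
and $c_m$ is a unit times $\binom{m_3}{m-m_1-1}$. For $m=1,2$ this binomial coefficient is $1$. For $m=4$ it is $\binom22$ or $\binom32$ if $m_1=1$, it is $\binom11$ or $\binom31$ if $m_1=2$, and it is $1$ if $m_1=3$. All of these are odd.
\end{proof}

\begin{Lemma}\label{lem:d4}
Let $n=8$, and let $\Gamma$ consist of $C_0$ and its three neighbors. Then $\theta$ descends along $\Gamma$.
\end{Lemma}

\begin{proof}
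Let $(\OO,\mathfrak m)$ be the complete local ring of the $D_4$-singularity. Two further components of $F$ meet $\Gamma$, and $\theta$ vanishes along them to orders $2$ and $4$. The class group of $\OO$ is killed by $2$. So $\theta=uv^2\theta_0$, where $u,v\in\mathfrak m$ and $\theta_0$ is regular on the punctured spectrum.

The presentation $0\to\OO\to\OO^3\to\Omega\to0$ shows that the module $\Omega^{\vee\vee}/\Omega=H^1_{\mathfrak m}(\Omega)$ is the kernel of $H^2_{\mathfrak m}(\OO)\to H^2_{\mathfrak m}(\OO)^3$. It is therefore killed by the Jacobian ideal $I\subset\OO$. By \cite{Ar77}, the singularity is $z^2+x^2y+xy^2$ or $z^2+x^2y+xy^2+xyz$. In the first case $I=(x^2,y^2,z^2)$, which contains $v^2$. In the second case $I=(xy,\,x^2+xz,\,y^2+yz,\,z^2)$, which contains $\mathfrak m^3$. So $uv^2\in I$.
\end{proof}

\begin{Theorem}\label{thm:local}
The surface $X'$ is $\TT$-smooth if and only if $X$ is not exceptional, or $X$ is exceptional and $\nu$ contracts a chain of $m$ curves that meets $F$.
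\end{Theorem}

\begin{proof}
We apply Proposition \ref{prop:criterion}, and may assume that $X$ is exceptional. If such a chain is contracted, then by Lemma \ref{lem:chains} the form $\theta$ does not descend along the connected component containing it.

Suppose that no such chain is contracted, and let $\Gamma$ be a connected component of the exceptional locus that meets $F$. Then $n\ne6$. If $n=7$, then $\Gamma$ is a single curve. If $n=8$, then $\Gamma\subset\Supp A$, so $\Gamma$ is a chain of at most three curves or the configuration of Lemma \ref{lem:d4}. In each case $\theta$ descends along $\Gamma$.
\end{proof}

\section{Smoothness of the polarized moduli spaces}\label{sec:smooth}

To apply Theorem \ref{thm:local}, we have to know which roots orthogonal to a polarization come from curves.

\subsection{Nodal roots on exceptional surfaces}
Let $W_X$ be the group generated by the reflections in nodal curves, and let $\Roots\subset\Num(X)$ be the union of the $W_X$-orbits of these curves. Up to sign, an element of $\Roots$ is a sum of nodal curves with connected support. If it is orthogonal to a nef class, then so are all these curves.

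\begin{Lemma}\label{lem:isotropic}
If $r\in\Roots$ and $f\in\Num(X)$ satisfy $f^2=f\cdot r=0$, then $2f-r\in\Roots$.
\end{Lemma}

\begin{proof}
We may assume $f\neq0$ and, after applying an element of $W_X$, that $f$ is an integer multiple of a half-fiber. Then $r$ is supported on one fiber of the corresponding fibration. The components of this fiber span an affine root lattice that contains $2f$, and all roots of that lattice lie in $\Roots$.
\end{proof}

Now let $X$ be exceptional. The classes $F$ and $R$ span a hyperbolic plane $U$, with orthogonal complement $E_8$. The components of $F$ that are disjoint from $R$ span a primitive sublattice $E_n\subset E_8$. We set
$$
K:=E_n+2E_8,\qquad L:=U\oplus K .
$$
The index of $L$ in $\Num(X)$ is $2^{8-n}$. On $E_8$ we use the positive definite norm $|\lambda|^2=-\lambda^2$.

\begin{Lemma}\label{lem:covering}
Every point of $K\otimes\mathbb R$ has squared distance at most $2$ from $K$.
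\end{Lemma}

\begin{proof}
The squared covering radii of $E_8$, $E_7$ and $A_1$ are $1$, $\frac32$ and $\frac12$ \cite[Chapter 4]{CS}. This settles $n=8$, and also $n=7$, where $K=E_7\oplus A_1$.

Let $n=6$, and write a point as $(x,y)$ with $x\in E_6\otimes\mathbb R$ and $y\in A_2\otimes\mathbb R$. The projection of $K$ to the second factor is the hexagonal lattice $2A_2^\vee$, of minimal norm $\frac83$. Choose a minimal triangle $v_0,v_1,v_2$ of this lattice that contains $y$, and let $\beta_i$ be the barycentric coordinates of $y$. The fibers of $K$ over the $v_i$ are the three cosets of $E_6$ in $E_6^\vee$. Choose an alcove of $E_6$ that contains $x$. Its three special vertices $p_i$ represent these cosets, so we may number them such that $(p_i,v_i)\in K$. It suffices to show that the weighted mean
$$
\sum_i\beta_i\big(|x-p_i|^2+|y-v_i|^2\big)\,=\,\sum_i\beta_i|x-p_i|^2+\frac83\sum_{i<j}\beta_i\beta_j
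$$
is at most $2$. By convexity we may assume that $x$ is a vertex of the alcove. The squared distances from a special vertex to the other vertices are $\frac43,\frac43$ for the special ones and $\frac12,\frac23,\frac56,\frac56$ for the rest. If $x$ is not special, the mean is at most $\frac56+\frac89<2$. If $x=p_0$, say, put $u=1-\beta_0$. Then the mean is at most
$$
\tfrac43u+\tfrac83\big(u(1-u)+\tfrac14u^2\big)\,=\,4u-2u^2\,\le\,2.\qedhere
$$
\end{proof}

The next proof uses the familiar reduction of roots by means of a covering radius, as in \cite[Chapter 27]{CS}. The invariance under $2E_8$ in its first step can also be deduced from \cite[Theorem 3.4]{BMS}.

\begin{Proposition}\label{prop:roots}
Let $r\in L$ be a root. Then $r\in\Roots$, or else $n=7$ and $r\cdot L\subset2\ZZ$.
\end{Proposition}

\begin{proof}
The roots of $L$ with $r\cdot F=1$ are the vectors $r_\lambda=R+\lambda+\frac12|\lambda|^2F$ with $\lambda\in K$. They satisfy
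$$
r_\lambda\cdot r_{\lambda'}=-2+\tfrac12|\lambda-\lambda'|^2 .
$$
We first show that they lie in $\Roots$. We have $r_0=R$. Suppose that $r_\lambda\in\Roots$. If $\mu$ is a root of $E_n$, then $r_{\lambda+\mu}-r_\lambda$ is a root in the span of the components of $F$, and its reflection carries $r_\lambda$ to $r_{\lambda+\mu}$. If $\mu$ is any root of $E_8$, then $f=\frac12(r_\lambda+r_{\lambda+2\mu})$ is integral, isotropic and orthogonal to $r_\lambda$. So $r_{\lambda+2\mu}\in\Roots$ by Lemma \ref{lem:isotropic}. These two kinds of steps generate $K$.

Reflections in the $r_\lambda$ preserve $L$ and $\Roots$, so we may apply them to an arbitrary root $r=dR+\lambda+jF$ of $L$. We may also assume $d=r\cdot F\ge0$. For $d>0$, the equation $r^2=-2$ gives
$$
r\cdot r_\mu=-d-\frac1d+\frac d2\,\Big|\mu-\frac\lambda d\Big|^2 .
$$
If $d\ge2$, then by Lemma \ref{lem:covering} there is a $\mu\in K$ with $-d\le r\cdot r_\mu\le-1$. Reflecting in $r_\mu$ replaces $d$ by an integer between $0$ and $d-1$. So we may assume $d\le1$, and only the case $d=0$ remains.

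In that case $\lambda$ is a root of $K$. If $\lambda\in E_n$, then $r$ lies in the span of the components of $F$, and so in $\Roots$. This is automatic for $n=8$. It is also automatic for $n=6$, because $2A_2^\vee$ has minimal norm $\frac83$. Otherwise $n=7$ and $K=E_7\oplus\ZZ\lambda$. If $j$ is even, then $r\cdot L\subset2\ZZ$. If $j$ is odd, then $r\cdot r_{i\lambda}=j-2i$ equals $1$ for some $i$, and reflecting in $r_{i\lambda}$ leads to $d=1$.
\end{proof}

\subsection{The classification}

\begin{Theorem}\label{thm:smooth}
For $h\in\EE$ with $h^2>0$, the following are equivalent:
\begin{enumerate}
\item $\MM_h\to\TT$ is smooth,
\item $h^\perp$ contains a root lattice of type $A_4$,
\item the order of the stabilizer of $h$ in $O(\EE)$ is divisible by $5$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The group $O(\EE)$ is the product of $\{\pm1\}$ and the Weyl group of $\EE$. So the stabilizer of $h$ is the Weyl group of the roots in $h^\perp$. The irreducible root lattices that do not contain $A_4$ are $A_1,A_2,A_3,D_4$. These are also the ones whose Weyl group has order prime to $5$, and the ones whose diagram has no chain of four vertices. Thus (2) and (3) are equivalent.

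Suppose that (2) fails. Choose an exceptional surface $X$ with $n=8$ and a nef class of type $h$ on it. Contracting the curves orthogonal to this class gives a point $X'$ of $\MM_h$. No chain of four curves is contracted, so $X'$ is not $\TT$-smooth by Theorem \ref{thm:local}.

Now assume (2). Let $X'$ be a geometric point of $\MM_h$, and regard $h$ as a nef class on $X$. By Theorem \ref{thm:local}, we may assume that $X$ is exceptional, and we have to find a contracted chain of $m$ curves that meets $F$. Write the roots of $A_4\subset h^\perp$ as $e_i-e_j$ with $1\le i\ne j\le5$. The five vectors $e_i-e_1$ fall into at most $2^{8-n}$ classes modulo $L$. So at least $2$, $3$, $5$ of them are congruent for $n=6$, $7$, $8$. Hence $L\cap h^\perp$ contains $A_m$.

Every root of $A_2$ has odd product with another one. So by Proposition \ref{prop:roots}, the roots of this $A_m$ lie in $\Roots$, and they are integral combinations of contracted curves. Therefore some chain of $m$ curves is contracted.

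It remains to see that we can choose one that meets $F$. A chain disjoint from $F$ embeds into the orthogonal complement of $E_n$ in $F^\perp/\ZZ F$, which has rank $8-n$. For $n=7,8$ this is less than $m$, so every chain of $m$ curves meets $F$. For $n=6$, let $r$ be a root of $L\cap h^\perp$. Either $r\cdot F\neq0$, or $r$ lies in the span of the components of $F$. In both cases $r$ has non-zero product with a component of $F$, and so some contracted curve meets $F$.
\end{proof}

\begin{Proposition}\label{prop:56}
The smallest value of $h^2>0$ for which $h^\perp$ does not contain $A_4$ is $56$.
\end{Proposition}

\begin{proof}
We use the description of $\EE$ in \cite[Chapter II, \S5]{CD}. Let $f_1,\dots,f_{10}$ be isotropic vectors with $f_i\cdot f_j=1$ for $i\neq j$, and let $\Delta=\frac13\sum f_i$. The simple roots are $\alpha_0=\Delta-f_1-f_2-f_3$ and $\alpha_i=f_i-f_{i+1}$ for $1\le i\le9$. The dual basis is
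$$
\omega_0=\Delta,\quad\omega_1=\Delta-f_1,\quad\omega_2=2\Delta-f_1-f_2,\quad
\omega_i=f_{i+1}+\dots+f_{10}\ \ (i\ge3).
$$
We may assume that $h=\sum_{i\in I}k_i\omega_i$ with all $k_i\ge1$. Then $h^\perp$ contains no $A_4$ if and only if $I$ meets $\{0,1,2,3\}$, $\{0,3,4,5\}$ and $\{i,\dots,i+3\}$ for $1\le i\le6$. This holds for $h_0=\omega_1+\omega_5+\omega_9$, and $h_0^2=56$.

Write $x\ge y$ if $x-y$ lies in the closed positive cone. Then $x\ge y\ge0$ implies $x^2\ge y^2$. We have $\omega_0,\omega_2\ge\omega_1$ and $\omega_3\ge\dots\ge\omega_9$. Let $I$ meet all the sets above. If it meets both $\{0,1,2\}$ and $\{3,4,5\}$, then $h\ge h_0$. If it misses $\{3,4,5\}$, then $h\ge\omega_0+\omega_2$, which has square $56$. If it misses $\{0,1,2\}$, then $h\ge\omega_3+\omega_7$, which has square $84$.
\end{proof}

\begin{Remark}
If we polarize by a section of $\Pic$ instead of $\Num$, as in $\MCV$, we obtain a $\Pic^\tau$-torsor over $\MM_h$. By flat descent, the condition $A_4\subset h^\perp$ is necessary for this torsor to be smooth over $\TT$. It is sufficient wherever $\Pic^\tau$ is \'etale. At ordinary and supersingular points there is a further obstruction to deforming the invertible sheaf itself. It is dealt with for Cossec--Verra polarizations in \cite[Theorem 4.7]{Li}, and we make no claim about it for other $h$.
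\end{Remark}

\end{document}
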